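\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\bar{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\allowdisplaybreaks

\begin{document}
\title{Sum-set Inequalities for Coherent Channels:\\ Robust DoF Bounds at Every Coherence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aligned image sets bounds on the degrees of freedom (DoF) of wireless networks require new channel uncertainty in every channel use. We prove two sum-set inequalities for linear combinations whose coefficients stay fixed over a coherence block. They show that a broadcast channel with $K$ single antenna users, any number of transmit antennas, coherence time $T$, and channel estimation errors of order $P^{-\beta/2}$ has at most
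\[
K\beta+(1-\beta)\min\{2T-1,\ 2\sqrt K+1\}
\]
DoF. The errors may have any density with finite variance, and $T=\infty$ is allowed. With enough antennas, rate splitting achieves $K\beta+1-\beta$. Thus, for every finite coherence time the DoF are determined to within a constant that does not depend on $K$, and the DoF per user tend to $\beta$ even if the channel never changes. In particular, the linear growth of DoF that survives any finite number of generic channel states is lost under finite precision channel knowledge, in broadcast, interference and $X$ networks alike.
\end{abstract}

\section{Introduction}
A receiver in a wireless network observes a linear combination of codewords. Limits on communication therefore come down to sum-set inequalities \cite{Ruzsa}, which compare the entropies of different linear combinations of the same random variables. When the coefficients are known exactly, these entropies can be made very different. Zero-forcing gives $K$ DoF to a $K$ user broadcast channel (BC), and interference alignment gives $K/2$ DoF to a $K$ user interference channel \cite{CJ}, even one with constant coefficients \cite{Motahari}. Such gains can depend on arithmetic properties of the coefficients \cite{EO}. A central question is how much of them remains when the channel state information at the transmitters (CSIT) is imprecise.

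Lapidoth, Shamai and Wigger \cite{LSW} conjectured that the DoF collapse under finite precision CSIT. Davoodi and Jafar proved this with the aligned image sets (AIS) approach \cite{PN}. They also showed that estimation errors of order $P^{-\beta/2}$ leave $K\beta+1-\beta$ DoF to the $K$ user BC. In \cite{Sumset} they developed the approach into a family of sum-set inequalities, intended as general tools for robust bounds, and in \cite{MIMOBC} they used these to solve the two user MIMO BC. All of these results assume that the channel coefficients at different times have a bounded \emph{joint} density. As noted in \cite{Coherence}, this forces the coherence time to be $T=1$. Block fading, slow fading, and the compound model of robust beamforming \cite{JC} are all excluded.

The assumption matters. In partially connected networks, a bound that is tight for $T=1$ can be false for $T=2$ \cite{Coherence}. For constant channels, Weingarten, Shamai and Kramer \cite{WSK} conjectured that the DoF collapse as the number of possible channel states grows, and this turned out to be wrong. With $M$ transmit antennas and any finite number of generic states, $MK/(M+K-1)$ DoF are achievable \cite{GJW,MA}, which exceeds $K/2$ when $M=K$. Apart from special cases such as statistically equivalent receivers, the outer bounds that we know of for $T>1$ are of the type used in \cite{LSW,WSK,GJW}, and they also grow linearly with $K$. They leave open whether coherence can substitute for channel knowledge in a large network.

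There is a geometric reason for the difficulty. Two codeword segments $x_1,x_2\in\mathbb{R}^T$ define the line $\{(g,x_1+gx_2):g\in\mathbb{R}\}$ in $\mathbb{R}^{T+1}$. The basic AIS inequality, applied to one block, would say that a typical slice of a family of lines has at least as much entropy as the set of their directions. This is a form of the Kakeya problem (see \cite{GR}). That problem was recently solved in $\mathbb{R}^3$ \cite{WZ}, and to our knowledge it remains open in high dimensions.

In this work we avoid that obstacle by comparing each receiver with a somewhat stronger observer that is shared by all users. The extra strength is then paid for only once. With $N$ antennas per receiver, the result is
\begin{equation}\label{main}
d_\Sigma\ \le\ NK\beta+(1-\beta)\min\big\{N+2T-2,\ N(2\sqrt K+1)\big\}.
\end{equation}
The first term is what zero-forcing achieves. The second is bounded in $K$ for every finite $T$, and is $O(\sqrt K)$ for constant channels. So coherence cannot substitute for channel knowledge. The bound is exact for $T=1$. For $T\ge2$ we do not determine whether the minimum in \eqref{main} can be replaced by $N$. The proofs use no Kakeya estimate.

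Section \ref{sec:def} contains the definitions, and Section \ref{sec:res} states the two sum-set inequalities. Section \ref{sec:bc} applies them to the $K$ user MIMO BC. The proofs are in the appendices.

{\it Notation:} We write $[n]=\{1,\dots,n\}$ and $W_{<k}=(W_1,\dots,W_{k-1})$. Logarithms are to base $2$. We set $\bP=\sqrt P$ and $\ell=\log\bP$, and assume $\ell\ge2$. The floor $\fl{\cdot}$ is the usual one and acts entrywise. For a vector or a matrix, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_\infty$ is the largest magnitude of an entry. A symbol without a time index denotes the whole sequence, so $FX$ means $(F(t)X(t))_{t\in[n]}$. The constants in $O(\cdot)$ may depend on fixed parameters such as $M,N,K,\Delta$. They never depend on $n$, on $P$, or on the distribution of the inputs. They depend on $T$ only in Theorem \ref{thm2} and its proof.

\section{Definitions}\label{sec:def}
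All signals and coefficients are real. Fix $\beta\in[0,1]$ and let $\gamma=1-\beta$.

\begin{definition}[Coherence Blocks]
For finite $T$, the length $n$ is a multiple of $T$, and $[n]$ is divided into blocks of $T$ consecutive times. For $T=\infty$, all of $[n]$ is one block. A \emph{coefficient sequence} is a sequence of $N\times M$ matrices $F(t)$, $t\in[n]$, that is constant on each block.
\end{definition}

\begin{definition}[Inputs]
An \emph{input} is a random sequence $X(t)\in\mathbb{R}^M$, $t\in[n]$, with $\frac1n\sum_t\E\|X(t)\|^2\le\bP^{2\gamma}$. It comes with a random variable $\cA$, which represents what is known to the encoder, and with finitely valued random variables $W,W_1,\dots,W_K$. The joint distribution of all of these is arbitrary.
\end{definition}

\begin{definition}[Arbitrary and Fresh Coefficients]
A coefficient sequence is \emph{arbitrary} if it is a function of $\cA$ and its entries are bounded in magnitude by a constant $\Delta$. It is \emph{fresh} if its entries are uniform on $[-1,1)$, independently across entries and blocks. Distinct fresh sequences are independent of each other and of $(\cA,X,W,W_1,\dots,W_K)$. We write $\cG$ for $\cA$ together with all fresh sequences.
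\end{definition}

\begin{definition}[Linear Combinations]
For an arbitrary sequence $A$ and a fresh sequence $V$, let
\begin{equation}
L(A,V)=\fl{(\bP^{\beta}A+V)X}.
\end{equation}
For further fresh sequences $V^{(1)},V^{(2)},\dots$, define the \emph{reference combinations}
\begin{equation}
Z^{(j)}=\fl{V^{(j)}X},\qquad C_j=(Z^{(1)},\dots,Z^{(j)}),
\end{equation}
with $C_0$ empty.
\end{definition}

In words, $L(A,V)$ is a received signal of power level $1$ whose coefficients are known to the encoder up to a relative error $\bP^{-\beta}$. A reference combination has power level $\gamma$ and coefficients that are completely unknown to the encoder. Uniform errors are only a convenience. Lemma \ref{lem:det} reduces every error density to this case.

\section{Results}\label{sec:res}
\begin{theorem}\label{thm1}
Let $T\in\mathbb{N}\cup\{\infty\}$ and $Z=L(A,V)$. For every integer $r\ge1$,
\begin{equation}\label{eq:thm1}
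I(W;Z\mid\cG)\ \le\ \frac1r\sum_{j=1}^r I(W;C_j\mid\cG)+\Big(\beta+\frac{2\gamma}{r}\Big)Nn\ell+O(n\log\ell).
\end{equation}
The constant in the last term depends only on $M,N,\Delta$ and $r$.
\end{theorem}
We add some remarks on Theorem \ref{thm1} and on a stronger bound for finite blocks.
\begin{enumerate}
\item The right side of \eqref{eq:thm1} does not involve $A$, so the same reference combinations serve all receivers. Their entropy is at most $rN\gamma n\ell+O(n)$, and independent messages must share it. Balancing this cost against $K$ losses of order $1/r$ gives the square root in \eqref{main}.

\item The inequality is uniform in the block length. For $T=\infty$ the entire codeword sees only $NM$ unknown numbers.

\item The proof conditions on a random number of reference combinations. This device comes from the pinning, or correlation rounding, lemmas of \cite{Montanari,RT}. It is combined with a conditional version of the observation, which also underlies \cite{LSW,WSK}, that outputs for two nearby channel states reveal the combination given by their difference.

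\item For finite $T$ the loss per user can be removed altogether.

\begin{theorem}\label{thm2}
Let $T$ be finite, and let $Z_k=L(A_k,V_k)$, $k\in[K]$, where $A_k$ are arbitrary and $V_k$ are fresh. Then
\begin{equation}\label{eq:thm2}
\sum_{k=1}^K I(W_k;Z_k\mid W_{<k},\cG)\ \le\ \big(NK\beta+(N+2T-2)\gamma\big)n\ell+O(n\log\ell).
\end{equation}
\end{theorem}

\item For $T=N=1$, Theorem \ref{thm2} gives the bound $K\beta+1-\beta$ of \cite{PN}. Its proof starts from the AIS estimate of the probability that two codewords align, and the choice of a dominant scale is as in the energy method for projections \cite{FH}. The power level partitions of \cite{Sumset} are replaced by parallelepipeds in $\mathbb{R}^T$, which shrink from one user to the next. Non-concentration in convex sets plays a related role in \cite{WZ}.

\item The blocks must be common to all receivers. With suitably staggered coherence blocks, blind interference alignment achieves $MK/(M+K-1)$ DoF without any CSIT \cite{BIA}.
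\end{enumerate}
Theorems \ref{thm1} and \ref{thm2} are proved in Appendices \ref{app:thm1} and \ref{app:thm2}.

\section{DoF Outer Bound for the $K$ User MIMO BC under Partial CSIT}\label{sec:bc}
\subsection{The Channel}
A transmitter with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$ to $K$ receivers with $N$ antennas each. Receiver $k$ observes
\begin{equation}
Y_k(t)=\sqrt P\,G_k(t)X_o(t)+\Gamma_k(t),\qquad t\in[n].
\end{equation}
The transmitted signal satisfies $\frac1n\sum_t\E\|X_o(t)\|^2\le1$, and the noise $\Gamma_k$ has independent standard Gaussian entries.

\subsubsection{Partial CSIT}
The channel matrices are
\begin{equation}
G_k(t)=\hat G_k(t)+\sqrt{P^{-\beta}}\,\tilde G_k(t),
\end{equation}
where the estimates $\hat G_k$ and the errors $\tilde G_k$ are coefficient sequences with coherence time $T$. The estimates may be deterministic or random. They are independent of the messages, have entries bounded by a constant, and are known to the transmitter in advance.

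The errors are independent of the estimates and the messages, and are i.i.d.\ across blocks. Each $\tilde G_k(t)$ has a finite second moment and a density on $\mathbb{R}^{N\times M}$ that does not depend on $P$. The density need not be bounded or of product form, and it may differ between users. The transmitter never learns the errors. The receivers know all channels and estimates. The case $\beta=0$ is finite precision CSIT.

\subsubsection{DoF}
Rates are achievable if the error probabilities, averaged over messages, channels and noise, tend to zero as $n\to\infty$. Let $C_\Sigma(P)$ be the supremum of the achievable sum rates. The sum DoF are
\begin{equation}
d_\Sigma=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.
\end{equation}

\subsection{Deterministic Model}
The next lemma, proved in Appendix \ref{app:det}, connects the channel with Section \ref{sec:def}. Write $\hat G$ for the collection of all estimates.

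\begin{lemma}\label{lem:det}
For every $\eta>0$ there are constants $\Delta$ and $\sigma\in(0,1]$ with the following property. For any $P,n,T$ and any code, let $X=\sigma\bP^\gamma X_o$. Then there are $\cA$, arbitrary sequences $A_k$ and fresh sequences $V_k$ such that the messages are independent of $\cG$, and $Z_k=L(A_k,V_k)$ satisfies
\begin{equation}\label{eq:det}
I(W_k;Y_k\mid\hat G,G_k)\le I(W_k;Z_k\mid\cG)+\eta Nn\ell+O(n),\qquad k\in[K].
\end{equation}
\end{lemma}

\subsection{DoF of the $K$ User MIMO BC}
\begin{theorem}\label{thm3}
For all $M,N,K$, all $\beta\in[0,1]$ and all $T\in\mathbb{N}\cup\{\infty\}$,
\[
d_\Sigma\ \le\ NK\beta+(1-\beta)\min\big\{N+2T-2,\ N(2\sqrt K+1)\big\}.
\]
\end{theorem}
The proof is in Appendix \ref{app:thm3}.

For comparison we recall the rate splitting scheme (see, e.g., \cite{JC}). Suppose that $\beta>0$, that the errors are bounded, and that the $NK\times M$ matrix of stacked estimates has a right inverse of bounded norm. Send that inverse applied to the stack of the vectors $u_0+\bP^{\beta-1}u_k$, $k\in[K]$, scaled to meet the power constraint. Here $u_0,\dots,u_K\in\mathbb{R}^N$ are symbols of independent Gaussian codebooks. Up to a constant factor, Receiver $k$ observes $\bP(I+O(\bP^{-\beta}))u_0+\bP^\beta u_k$ plus terms of bounded power. It decodes $u_0$ with $N(1-\beta)$ DoF, removes it, and decodes $u_k$ with $N\beta$ DoF. This holds for every realization of the errors, hence for every $T$.

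\begin{corollary}
Under the conditions of the preceding paragraph,
\[
0\ \le\ d_\Sigma-\big(NK\beta+N(1-\beta)\big)\ \le\ 2(1-\beta)\min\{T-1,\ N\sqrt K\}.
\]
In particular $d_\Sigma/K\to N\beta$ as $K\to\infty$, uniformly in the coherence time.
\end{corollary}

Theorem \ref{thm3} has three further consequences.
\begin{enumerate}
\item \emph{Compound channels.} Suppose the channel is constant, and $G_k$ is only known to lie in a set that contains a ball of radius $\epsilon P^{-\beta/2}$ around $\hat G_k$, for a fixed $\epsilon>0$. A code that is reliable for all these states is reliable for a state drawn uniformly from the ball. So the bound for $T=\infty$ applies. For $N=1$ and $\beta=0$ it is $2\sqrt K+1$, however small $\epsilon$ is. With finitely many generic states and $M=K$, the DoF exceed $K/2$ \cite{GJW,MA}.

\item \emph{Interference and $X$ networks.} Cooperation among transmitters cannot reduce capacity. Hence, under finite precision CSIT, every fully connected interference or $X$ network with $K$ single antenna receivers has at most $\min\{2T-1,2\sqrt K+1\}$ DoF.

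\item \emph{Outage.} If each user tolerates an error probability $\epsilon<1$, the same proof gives the bound of Theorem \ref{thm3} divided by $1-\epsilon$.
\end{enumerate}

\section{Conclusion}
We obtained sum-set inequalities for linear combinations whose unknown coefficients stay fixed over a block or over the whole codeword. They show that the DoF per user of a large broadcast network are set by the precision of the CSIT, whatever the coherence time. The bounds do not decide whether coherence can yield any gain at all in a fully connected network. Such a gain is at most $2(1-\beta)\min\{T-1,N\sqrt K\}$ DoF in total over rate splitting.

\appendix
\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}
\subsection{Preliminaries}
We often use the following fact without comment. A coefficient sequence that does not enter the variables in an entropy, and is independent of them given the remaining conditioning, can be added to or removed from the conditioning.

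\begin{lemma}\label{lem:code}
Let $\xi\in\mathbb{R}^d$ and $\Omega$ be random. Suppose $|\xi_i-\hat\xi_i|\le a_ib_i$, where $\hat\xi_i$ and $a_i\ge1$ are functions of $\Omega$, and $b_i\ge0$ are any random variables. Then
\[
H(\fl\xi\mid\Omega)\le\sum_{i=1}^d\E\big[\log a_i+2\log(1+b_i)\big]+O(d).
\]
\end{lemma}
{\it Proof.} The weights $a_i^{-1}(1+|z-\lfloor\hat\xi_i\rfloor|/a_i)^{-2}$, $z\in\mathbb{Z}$, sum to at most $3$. At $z=\fl{\xi_i}$ the weight is at least $a_i^{-1}(2+b_i)^{-2}$. Apply Gibbs' inequality to each coordinate. \hfill$\square$

\medskip
By Jensen's inequality and the power constraint, $\sum_t\E\log(1+\|X(t)\|/\bP^\gamma)=O(n)$. Lemma \ref{lem:code} therefore gives
\begin{equation}\label{caps}
H(L(A,V)\mid\cG)\le Nn\ell+O(n),\quad H(Z^{(j)}\mid\cG)\le N\gamma n\ell+O(n),\quad H(\fl{X/\bP^\gamma})=O(n).
\end{equation}
It also bounds the effect of changing a few blocks. Let $F,F'$ be coefficient sequences determined by $\Omega$. Suppose that $\E\|F(t)\|^2=O(\bP^{2\beta})$ and $\mathbb{P}(F(t)\ne F'(t))\le\eta$ for all $t$. Then
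\begin{equation}\label{mismatch}
H(\fl{FX}\mid\fl{F'X},\Omega)\le\eta Nn\ell+O(n).
\end{equation}
To see this, take $\xi=FX$. At times when $F(t)=F'(t)$, use $\hat\xi(t)=\fl{F'(t)X(t)}$ and $a_i=b_i=1$. At other times use $\hat\xi(t)=0$, $a_i=\bP$ and $b_i=(\|F(t)\|/\bP^\beta)(\|X(t)\|/\bP^\gamma)$.

\subsection{Proof of Theorem \ref{thm1}}\label{app:thm1}
\subsubsection{Sketch of the proof}
We compare $Z$ with a reference combination in both directions. Given $j$ references, $Z$ is no more uncertain than a new reference is given $j-1$ of them, apart from $\beta$ power levels. Conversely, $Z$ is at least as uncertain as a new reference once a part of $AX$ is revealed. When the comparisons are summed over $j$, the chain rule charges each of the two discrepancies only once. Throughout this subsection all entropies are conditioned on $\cG$.

\subsubsection{Bounding the Entropy of $Z$ from Above}
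We claim that for $j\ge1$,
\begin{equation}\label{up}
H(Z\mid C_j)\le H(Z^{(j)}\mid C_{j-1})+N\beta n\ell+O(n\log\ell).
\end{equation}
Let $B=A+\bP^{-\beta}V$, so that $Z=\fl{\bP^\beta BX}$ and $\|B(t)\|_\infty\le\Delta+1$. Define
\[
V^\circ=V^{(j)}+B/\ell.
\]
Together, $\fl{V^\circ X}$ and $Z^{(j)}$ determine every entry of $BX/\ell$ to within $1$. Lemma \ref{lem:code} with $a_i=\ell\bP^\beta$ and $b_i=1$ gives
\begin{equation}\label{up1}
H\big(Z\mid\fl{V^\circ X},Z^{(j)}\big)\le N\beta n\ell+O(n\log\ell).
\end{equation}
Let $V^*$ be obtained from $V^\circ$ by reducing each entry modulo $2$ into $[-1,1)$. Then $\mathbb{P}(V^*(t)\ne V^\circ(t))=O(1/\ell)$, so \eqref{mismatch} gives
\begin{equation}\label{up2}
H\big(\fl{V^\circ X}\mid\fl{V^*X}\big)=O(n).
\end{equation}
Conditioned on $(\cA,X,V,V^{(1)},\dots,V^{(j-1)})$, the sequence $V^*$ is a translate of $V^{(j)}$ modulo $2$, and so has the same distribution as $V^{(j)}$. Therefore
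\begin{equation}\label{up3}
H(\fl{V^*X}\mid C_{j-1})=H(Z^{(j)}\mid C_{j-1}).
\end{equation}
By the chain rule, $H(Z\mid C_j)$ is at most the sum of the left sides of \eqref{up1}, \eqref{up2} and \eqref{up3}. This proves \eqref{up}.

Sum \eqref{up} over $1\le j\le r-1$, and use \eqref{caps} for $j=0$. Since $1=\beta+\gamma$ and $H(C_{r-1})\le H(C_r)$,
\begin{equation}\label{upsum}
\sum_{j=0}^{r-1}H(Z\mid C_j)\le H(C_r)+(r\beta+\gamma)Nn\ell+O(n\log\ell).
\end{equation}

\subsubsection{Bounding the Entropy of $Z$ from Below}
Let $p=\lceil\bP^\gamma\rceil$, and let $S$ be the entrywise residue of $\fl{\bP^\beta AX}$ modulo $p$. Then $S$ is a function of $(\cA,X)$, and $H(S)\le N\gamma n\ell+O(n)$. We have
\[
Z=\fl{\bP^\beta AX}+\fl{VX}+e,
\]
where $e$ has entries in $\{0,1\}$. So $(Z,S,e)$ determines $\fl{VX}$ modulo $p$. The quotient $\fl{VX/p}$ has entropy $O(n)$ by Lemma \ref{lem:code}. Hence $H(\fl{VX}\mid Z,S)=O(n)$, and
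\begin{align}
H(Z\mid C_j,W)&\ge H(Z\mid C_j,W,S)\nonumber\\
&\ge H(\fl{VX}\mid C_j,W,S)-O(n)\nonumber\\
&=H(Z^{(j+1)}\mid C_j,W,S)-O(n).\label{low}
\end{align}
The equality holds because $V$ and $V^{(j+1)}$ are both fresh, and neither appears in $(C_j,W,S)$. Summing over $j$,
\begin{equation}\label{lowsum}
\sum_{j=0}^{r-1}H(Z\mid C_j,W)\ge H(C_r\mid W,S)-O(n)\ge H(C_r\mid W)-N\gamma n\ell-O(n).
\end{equation}

\subsubsection{Combining the Bounds}
Subtracting \eqref{lowsum} from \eqref{upsum} gives
\[
\sum_{j=0}^{r-1}I(W;Z\mid C_j)\le I(W;C_r)+(r\beta+2\gamma)Nn\ell+O(n\log\ell).
\]
For each $j$ we have $I(W;Z)\le I(W;C_j)+I(W;Z\mid C_j)$. Summing this over $0\le j\le r-1$ and dividing by $r$ proves \eqref{eq:thm1}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm2}}\label{app:thm2}
\subsubsection{Sketch of the proof}
In each block we maintain a parallelepiped in $\mathbb{R}^T$ that contains the signal of every transmit antenna, after a known translation. Its volume bounds the entropy of every received signal from above. If a received signal falls short of this bound, then many codewords align with the transmitted one. We show that these codewords concentrate in a smaller parallelepiped. Both the shortfall and the cost of describing the smaller parallelepiped are paid for by the decrease in log-volume. That decrease totals at most $\gamma n\ell+O(n)$ over all the users.

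\subsubsection{Frames}
For a block $b$, let $X_b$ be the $T\times M$ matrix whose rows are the vectors $X(t)^\top$, $t\in b$. Let $\Omega$ be a random variable that determines $\cA$, such that the fresh sequences are independent of $(\Omega,X)$.

For an integer $c\ge2$, a \emph{$c$-frame given $\Omega$} consists of a $T\times T$ matrix $Q_b$ and a $T\times M$ matrix $\hat X_b$ for each block. These are functions of $\Omega$ and satisfy, almost surely,
\begin{equation}\label{frame}
\|Q_b\|_\infty\le c,\qquad|\det Q_b|\ge\bP^{-T},\qquad\|Q_b(X_b-\hat X_b)\|_\infty\le1.
\end{equation}
The \emph{size} of the frame is $m=-\sum_b\log|\det Q_b|$, and its mean size is $\mu=\E m$. Since $|\det Q_b|\le T!\,c^T$, we have $\mu\ge-O(n)$. Here and below, constants may depend on $c$ and $T$.

In block $b$, each of the $N$ components of $Z=L(A,V)$ is a vector $\fl{X_bg}\in\mathbb{Z}^T$ with $\|g\|_\infty\le\Delta\bP^\beta+1$. By \eqref{frame}, the unit cubes based at its possible values all lie in
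\[
\hat X_bg+\{z:\|Q_bz\|_\infty\le M\|g\|_\infty+2cT\}.
\]
This set has volume $O(\bP^{\beta T})/|\det Q_b|$, which therefore bounds the number of possible values. Hence
\begin{equation}\label{frameup}
H(Z\mid\Omega,V)\le N\mu+N\beta n\ell+O(n).
\end{equation}

\subsubsection{Bounding the Probability of Image Alignment}
Let $D$ be a $T\times M$ matrix, let $a\in\mathbb{R}^T$, and let $v$ be uniform on $[-1,1)^M$. For every nonzero $T\times T$ minor $\delta$ of the matrix $[\,D\ \ I_T\,]$,
\begin{equation}\label{align}
\mathbb{P}(\|a+Dv\|_\infty<1)\le1/|\delta|.
\end{equation}
Indeed, $|\delta|=|\det D_{J,J'}|$ for some $J\subset[T]$ and $J'\subset[M]$ of equal size $i$, where the empty determinant is $1$. Fix the entries of $v$ outside $J'$. The remaining entries have density $2^{-i}$, and must lie in a set of volume $2^i/|\delta|$.

We next cover the possible differences $D$ by a small family of parallelepipeds. Let $Q$ satisfy the first two conditions in \eqref{frame}, and put $c'=(2^T+T)c$. Let $\cF(Q)$ be the family of matrices
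\begin{equation}
Q'=\mathrm{diag}(2^{s_1},\dots,2^{s_T})\,\Lambda\,\Pi\,Q\quad\text{with}\quad\|Q'\|_\infty\le c',
\end{equation}
indexed by the following parameters. The $s_i$ are nonnegative integers, and $\Pi$ is a permutation matrix. The matrix $\Lambda$ is lower triangular with unit diagonal, and the entries in its row $i$ are integer multiples of $2^{-s_i}$ of magnitude at most $2^T$. Write $s(Q')=\sum_is_i$, so that $|\det Q'|=2^{s(Q')}|\det Q|$.

\begin{lemma}\label{lem:cover}
The family $\cF(Q)$ is finite and has the following properties.
\begin{enumerate}[(a)]
\item $\sum_{Q'\in\cF(Q)}2^{-(T-1)s(Q')}\le\Xi$, where $\Xi=O(\ell^T)$ does not depend on $Q$.
\item If $\|QD\|_\infty\le2$, there is a $Q'\in\cF(Q)$ such that $\|Q'D\|_\infty\le c'$ and $[\,D\ \ I_T\,]$ has a $T\times T$ minor of magnitude at least $1/|\det Q'|$.
\end{enumerate}
\end{lemma}
{\it Proof.} (a) From $|\det Q'|\le T!\,(c')^T$ and $|\det Q|\ge\bP^{-T}$ we get $s(Q')=O(\ell)$. So there are $O(\ell^T)$ choices of $(s_1,\dots,s_T)$ and $\Pi$. Row $i$ of $\Lambda$ has at most $T-1$ free entries, each with $O(2^{s_i})$ values. So there are $O(2^{(T-1)s(Q')})$ choices of $\Lambda$.

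(b) The matrix $E=Q[\,D\ \ I_T\,]$ has rank $T$, and $\|E\|_\infty\le c$. Apply Gaussian elimination to its rows with complete pivoting. That is, at step $i$ choose as pivot $\delta_i$ an entry of largest magnitude in the remaining rows, move its row to position $i$, and clear the entries below the pivot. All multipliers have magnitude at most $1$. We obtain a permutation matrix $\Pi$ and a unit lower triangular $\Lambda_0$ with $\|\Lambda_0\|_\infty\le2^T$ such that:
\begin{itemize}
\item the entries in row $i$ of $\Lambda_0\Pi E$ have magnitude at most $|\delta_i|$, and $0<|\delta_i|\le2^{i-1}c$;
\item the pivot columns give a $T\times T$ minor of $E$ of magnitude $\prod_i|\delta_i|$.
\end{itemize}
Choose integers $s_i\ge0$ with
\[
2^{-s_i-1}<\frac{|\delta_i|}{2^Tc}\le2^{-s_i}.
\]
Let $\Lambda$ be obtained by rounding row $i$ of $\Lambda_0$ toward zero to multiples of $2^{-s_i}$. The entries in row $i$ of $\Lambda\Pi E$ have magnitude at most $|\delta_i|+Tc\,2^{-s_i}\le c'2^{-s_i}$. Thus the corresponding $Q'$ satisfies $\|Q'[\,D\ \ I_T\,]\|_\infty\le c'$. This shows both that $Q'\in\cF(Q)$ and that $\|Q'D\|_\infty\le c'$.

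Finally, $|\delta_i|\ge2^{-s_i}$. So the minor of $[\,D\ \ I_T\,]$ on the pivot columns has magnitude
\[
\frac{\prod_i|\delta_i|}{|\det Q|}\ge\frac{2^{-s(Q')}}{|\det Q|}=\frac1{|\det Q'|}.\tag*{$\square$}
\]

\subsubsection{Bounding the Average Size of Aligned Image Sets}
\begin{lemma}\label{lem:refine}
Suppose there is a $c$-frame given $\Omega$ with mean size $\mu$, and let $Z=L(A,V)$. Then there are a discrete random variable $U$, which is a function of $(\Omega,X)$, and a $c'$-frame given $(\Omega,U)$ with mean size $\mu'$, such that
\begin{equation}\label{refine}
N\mu-H(Z\mid\Omega,V)+H(U\mid\Omega)\le(N+2T-2)(\mu-\mu')+O(n\log\ell).
\end{equation}
\end{lemma}
{\it Proof.} Let $X'$ be a conditionally independent copy of $X$ given $\Omega$, independent of $V$. Let $Z'$ be its image under the same coefficients. Since $V$ is independent of $(\Omega,X)$, Jensen's inequality gives
\begin{equation}\label{jensen}
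H(Z\mid\Omega,V)=\E\big[-\log\mathbb{P}(Z'=Z\mid X,\Omega,V)\big]\ge\E\big[-\log\mathbb{P}(Z'=Z\mid X,\Omega)\big].
\end{equation}
Let $q=(Q_b')_b$ range over the tuples with $Q_b'\in\cF(Q_b)$ for every block. Define $s(q)=\sum_bs(Q_b')$ and
\[
\pi_q=\mathbb{P}\big(\|Q_b'(X_b-X_b')\|_\infty\le c'\text{ for all }b\ \big|\ X,\Omega\big).
\]
By Lemma \ref{lem:cover}(a),
\begin{equation}\label{kraft}
\sum_q2^{-(T-1)s(q)}\le\Xi^{n/T},\qquad\log\Xi^{n/T}=O(n\log\ell).
\end{equation}

Fix $\Omega,X,X'$, and let $D_b=X_b-X_b'$. By \eqref{frame}, $\|Q_bD_b\|_\infty\le2$. Choose $Q_b'$ for $D_b$ by Lemma \ref{lem:cover}(b). The event $Z'=Z$ requires an inequality of the form $\|a+D_bv\|_\infty<1$ for each block $b$ and each of the $N$ rows $v$ of $V$ in that block. The shift $a$ is determined by $A$ and $D_b$, and the rows are independent. By \eqref{align}, the event has probability at most
\[
\prod_b|\det Q_b'|^N=2^{N(s(q)-m)}.
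\]
This $X'$ belongs to the event that defines $\pi_q$. Averaging over $X'$ and using \eqref{kraft},
\begin{equation}\label{avg}
\mathbb{P}(Z'=Z\mid X,\Omega)\le\sum_q\pi_q2^{N(s(q)-m)}\le\Xi^{n/T}2^{-Nm}\max_q\pi_q2^{(N+T-1)s(q)}.
\end{equation}
Let $q^*=(Q_b^*)_b$ attain the maximum, with ties broken by a fixed order on the parameters. It is a function of $(\Omega,X)$. Since $\sum_q\pi_q\ge1$, the variable $-\log\pi_{q^*}$ is bounded. From \eqref{jensen} and \eqref{avg},
\begin{equation}\label{half1}
N\mu-H(Z\mid\Omega,V)\le(N+T-1)\E s(q^*)+\E\log\pi_{q^*}+O(n\log\ell).
\end{equation}

Let $U$ consist of the parameters of $q^*$ and the integer matrices $u_b^*=\fl{Q_b^*X_b}$. The pairs $(Q_b^*,(Q_b^*)^{-1}u_b^*)$ form a $c'$-frame given $(\Omega,U)$, and its mean size is
\begin{equation}\label{newsize}
\mu'=\mu-\E s(q^*).
\end{equation}
To bound the entropy of $U$, give each tuple $q$ and each collection of integer matrices $u=(u_b)_b$ the weight
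\[
w(q,u)=\frac{2^{-(T-1)s(q)}}{\Xi^{n/T}(2c'+3)^{Mn}}\ \mathbb{P}\big(\|\fl{Q_b'X_b'}-u_b\|_\infty\le c'+1\text{ for all }b\ \big|\ \Omega\big).
\]
For fixed $q$, each $X'$ is counted for exactly $(2c'+3)^{Mn}$ values of $u$. So the weights sum to at most $1$ by \eqref{kraft}. At $(q,u)=(q^*,u^*)$, the probability in this formula is at least $\pi_{q^*}$. Gibbs' inequality gives
\begin{equation}\label{half2}
H(U\mid\Omega)\le(T-1)\E s(q^*)-\E\log\pi_{q^*}+O(n\log\ell).
\end{equation}
Adding \eqref{half1} and \eqref{half2}, and using \eqref{newsize}, proves \eqref{refine}. \hfill$\square$

\subsubsection{Combining the Bounds}
Let $U_0=\fl{X/\bP^\gamma}$, so that $H(U_0)=O(n)$ by \eqref{caps}. The matrices $Q_b=\bP^{-\gamma}I_T$, with centers $\bP^\gamma\fl{X_b/\bP^\gamma}$, form a $2$-frame given $(\cA,U_0)$. Its size is $\mu_0=\gamma n\ell$.

Put $\Omega_0=\cA$, and for $k=1,\dots,K$ put
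\[
\Omega_k=(\cA,W_1,\dots,W_k,U_0,\dots,U_{k-1}).
\]
Suppose we have a frame given $(\Omega_{k-1},U_{k-1})$ with mean size $\mu_{k-1}$. It is also a frame given $\Omega_k$. Apply Lemma \ref{lem:refine} to $\Omega_k$ and $Z_k$ to obtain $U_k$ and a frame of mean size $\mu_k$. Each $U_k$ is a function of $(\Omega_k,X)$, so the fresh sequences remain independent of everything constructed. The frame constants depend only on $K$ and $T$.

Write $U_{<k}=(U_0,\dots,U_{k-1})$ and $\kappa=N+2T-2$. By \eqref{frameup} and \eqref{refine},
\begin{align}
I(W_k;Z_k\mid W_{<k},\cG)
&\le I(W_k;U_{<k}\mid W_{<k},\cA)+H(Z_k\mid\Omega_{k-1},U_{k-1},V_k)-H(Z_k\mid\Omega_k,V_k)\nonumber\\
&\le I(W_k;U_{<k}\mid W_{<k},\cA)+N\beta n\ell+\kappa(\mu_{k-1}-\mu_k)\nonumber\\
&\qquad-H(U_k\mid\Omega_k)+O(n\log\ell).\label{step}
\end{align}
Expanding $U_{<k}$ by the chain rule and exchanging the sums,
\begin{equation}\label{exchange}
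\sum_{k=1}^KI(W_k;U_{<k}\mid W_{<k},\cA)=\sum_{i=0}^{K-1}I(W_{i+1},\dots,W_K;U_i\mid\Omega_i)\le\sum_{i=0}^{K-1}H(U_i\mid\Omega_i).
\end{equation}
Sum \eqref{step} over $k$. The terms of \eqref{exchange} with $i\ge1$ cancel, and the term with $i=0$ is $O(n)$. What remains is at most
\[
NK\beta n\ell+\kappa(\mu_0-\mu_K)+O(n\log\ell).
\]
Since $\mu_0=\gamma n\ell$ and $\mu_K\ge-O(n)$, this proves \eqref{eq:thm2}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm3}}\label{app:thm3}
Fix $\eta>0$, and consider codes of rates $R_1,\dots,R_K$ with error probabilities at most $\epsilon_n\to0$. For finite $T$, pad the codewords with zeros so that $T$ divides $n$. Given $\hat G$ and $G_k$, the other users' errors are independent of $(W_k,Y_k)$. So Fano's inequality and Lemma \ref{lem:det} give
\begin{equation}\label{fano}
(1-\epsilon_n)\,n\sum_kR_k\le\sum_kI(W_k;Z_k\mid\cG)+\eta KNn\ell+O(n).
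\end{equation}
The messages are independent given $\cG$. We bound the sum on the right in two ways.
\begin{enumerate}
\item For finite $T$, we have $I(W_k;Z_k\mid\cG)\le I(W_k;Z_k\mid W_{<k},\cG)$. By Theorem \ref{thm2} the sum is at most $(NK\beta+(N+2T-2)\gamma)n\ell+O(n\log\ell)$.

\item For any $T$, independence and \eqref{caps} give
\[
\sum_kI(W_k;C_j\mid\cG)\le H(C_j\mid\cG)\le jN\gamma n\ell+O(n).
\]
Apply Theorem \ref{thm1} to each user with the same reference combinations. The sum is at most
\[
\Big(K\beta+\gamma\Big(\frac{r+1}2+\frac{2K}r\Big)\Big)Nn\ell+O(n\log\ell).
\]
For $r=\lceil2\sqrt K\rceil$ we have $\frac{r+1}2+\frac{2K}r\le2\sqrt K+1$.
\end{enumerate}
Divide \eqref{fano} by $n\ell$. Let $n\to\infty$, then $P\to\infty$, and finally $\eta\to0$. \hfill$\square$

\section{Proof of Lemma \ref{lem:det}}\label{app:det}
The left side of \eqref{eq:det} involves only the error of user $k$. We may therefore assume that the errors of different users are independent.

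Consider one block. Let $G_k'$ have the distribution of $\tilde G_k$ conditioned on a bounded set of probability at least $1-\eta/2$. Let $V_k$ be uniform on $[-1,1)^{N\times M}$ and independent of $G_k'$. The variable $G_k'$ has a density, and translation is continuous in $L^1$. So there is a $\sigma\in(0,1]$ such that, for every $k$, the distributions of $G_k'+\sigma V_k$ and $G_k'$ are within $\eta/2$ in total variation. By maximal coupling, we can construct $(\tilde G_k,G_k',V_k)$ jointly so that
\[
\mathbb{P}(\tilde G_k\ne G_k'+\sigma V_k)\le\eta.
\]
Do this independently for all blocks and users, and independently of the messages, estimates, transmitted signals and noise. Define
\[
\cA=(\hat G,G_1',\dots,G_K'),\qquad A_k=\frac{\hat G_k+\bP^{-\beta}G_k'}{\sigma},\qquad F_k=\frac{\bP^\beta\hat G_k+\tilde G_k}{\sigma}.
\]
The entries of $A_k$ are bounded by a constant $\Delta$ that does not depend on $P$, $n$ or $T$. The $V_k$ are fresh, and the messages are independent of $\cG$. With $X=\sigma\bP^\gamma X_o$ we have $Y_k=F_kX+\Gamma_k$. At each time, $F_k(t)=\bP^\beta A_k(t)+V_k(t)$ except with probability at most $\eta$.

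Let $\cG^+=(\cG,\tilde G_k)$. Then
\begin{align*}
I(W_k;Y_k\mid\hat G,G_k)&=I(W_k;Y_k\mid\cG^+)\\
&\le I(W_k;Z_k\mid\cG^+)+H(\fl{F_kX}\mid Z_k,\cG^+)+I(W_k;Y_k\mid\fl{F_kX},\cG^+).
\end{align*}
The first term equals $I(W_k;Z_k\mid\cG)$, because $\tilde G_k$ is independent of $(W_k,X)$ given $\cG$. The second is at most $\eta Nn\ell+O(n)$ by \eqref{mismatch}. The third is at most the difference of differential entropies $h(Y_k-\fl{F_kX})-h(\Gamma_k)$. This is $O(n)$, since each entry of $Y_k-\fl{F_kX}$ has second moment at most $2$. \hfill$\square$

\end{document}
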